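# Extending Hopf actions to the Drinfel'd double without computing the double

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cline classified the inner-faithful actions of several pointed Hopf algebras $H$ on $\Bbbk[u]/(u^n-1)$, together with their extensions to the Drinfel'd double $D(H)$. We give a short proof of the whole classification that uses no presentation of $H^*$ or of $D(H)$. Each skew-primitive generator acts as an inner skew derivation, implemented by a monomial. An extension is a coaction of $H$, and we show that it must be affine-linear on one of these monomials.

## 1. The theorem

Let $\Bbbk$ be algebraically closed of characteristic $0$, let $\zeta$ be a primitive $n$-th root of unity, and put $(k)_s=(s^k-1)/(s-1)$. Each Hopf algebra below is pointed, and its group of grouplikes $\Gamma=\langle y\rangle$ is cyclic of order $n$.

- **$H_n(\zeta,m,t)$.** Here $m,t$ divide $n$, $m>0$, and $\zeta^{mt}$ has order $N>1$. We allow $t<0$. The generators $y,x$ satisfy
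$$y^n=1,\qquad yx=\zeta^txy,\qquad x^N=0,\qquad \Delta x=y^m\otimes x+x\otimes1 .$$
The $x^iy^l$ with $i<N$ form a basis. Define $Y,X\in H^*$ by $Y(y^l)=\zeta^l$ and $X(xy^l)=1$, each being zero on the other basis elements.

- **The Taft algebra $T_n(q)=H_n(q,1,-1)$.** Here we write $g=y$ and $G=Y^{-1}$.

- **$T(4,2,1)$.** This is defined like $H_4(\zeta,1,2)$, but with $x^2=y^2-1$.

- **$u_q(\mathfrak{sl}_2)$.** Here $q$ has odd order $n\ge3$, $y=K$ and $\zeta=q^2$. We have
$$K^n=1,\quad E^n=F^n=0,\quad KE=q^2EK,\quad KF=q^{-2}FK,\quad [E,F]=\tfrac{K-K^{-1}}{q-q^{-1}},$$
$$\Delta E=1\otimes E+E\otimes K,\qquad \Delta F=K^{-1}\otimes F+F\otimes 1 .$$
The $E^iF^jK^l$ with $i,j<n$ form a basis. Let $\pi=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix}$ be the representation $E\mapsto e_{12}$, $F\mapsto e_{21}$, $K\mapsto\operatorname{diag}(q,q^{-1})$.

Let $A=\Bbbk[u]/(u^n-1)$. An **action** means an $H$-module algebra structure on $A$ with $y\cdot u=\zeta u$ that is inner-faithful, meaning that no nonzero Hopf ideal annihilates $A$. These are the algebras $A(H)$ of [C], with the generator $u$ suitably chosen. An **extension** of an action is a $D(H)$-module algebra structure restricting to it.

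**Theorem** ([C], main theorem and Table 1).

1. *$H_n(\zeta,m,t)$ has an action if and only if $\gcd(mt,n)=m$. The actions are then given by $x\cdot u=\gamma u^{1+t}$ with $\gamma\ne0$. The extensions of each action correspond bijectively, through*
$$Y\cdot u=\zeta^du,\qquad X\cdot u=\delta u^{1-t},$$
*to the pairs $(d,\delta)\in\mathbb Z/n\times\Bbbk$ such that $dt\equiv-m\pmod n$ and, if $2m\neq n$,*
$$\gamma\delta=\frac{\zeta^{-m}-1}{(n-t)_{\zeta^m}} .$$
*There are $|t|$ extensions if $2m\ne n$, and $|t|$ families parametrized by $\Bbbk$ if $2m=n$.*

2. *The actions of $T_n(q)$ are given by $x\cdot u=\gamma1$ with $\gamma\ne0$. Their extensions are given by $G\cdot u=q^{-1}u$ and $X\cdot u=\lambda u^2$. For $n>2$ there is exactly one, with $\gamma\lambda=q^{-1}-1$. For $n=2$ there is one for each $\lambda\in\Bbbk$.*

3. *The actions of $T(4,2,1)$ are given by $x\cdot u=\gamma u^3$ with $\gamma^2=2\zeta$. None has an extension.*

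4. *The actions of $u_q(\mathfrak{sl}_2)$ are given by $F\cdot u=\gamma1$ and $E\cdot u=\delta u^2$ with $\gamma\delta=-q$. Each has exactly two extensions:*
$$\begin{pmatrix}\mathsf a\cdot u&\mathsf b\cdot u\\ \mathsf c\cdot u&\mathsf d\cdot u\end{pmatrix}
=\begin{pmatrix}qu&\gamma(q-q^{-1})\\0&q^{-1}u\end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix}q^{-1}u&0\\ \gamma^{-1}(q-q^{-1})u^2&qu\end{pmatrix}.$$

Two entries of Cline's table need comment. Its Taft row presupposes the convention $xg=qgx$ of [MS], which we follow; the convention $gx=qxg$ is part 1 with $m=t=1$. Its last row misprints the off-diagonal entries in part 4. We state them as in the theorem of [C, §6] to which that row refers.

### Previous work

Montgomery and Schneider [MS] classified the actions in parts 2 and 4, and the Taft extensions for $n>2$. The rest is due to Cline [C], whose proof is the only one of the full theorem that I know. It constructs three dual Hopf algebras, proves that three pairings are perfect, and derives presentations of three doubles. It then solves their relations on $A$ case by case. The check that the solutions really are extensions is left to the reader.

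The coaction in the Taft case was proposed in [CFM]. Jedwab and Montgomery [JM] verified it directly, using an $n$-term formula and a family of $q$-identities. Inner skew derivations are a familiar tool for classifying actions [KW, EN, KO]. In particular, the formulas for $e$ and $e^N$ in Lemma 2 appear, in the basis of idempotents, in [KO, §3.1].

### What is new

The contribution is the treatment of extensions. Lemma 3 reduces the cross relations of $D(H)$ to one equation for each skew-primitive generator. Lemma 4 shows, for all the algebras at once, that every solution is given by a two-term formula on a suitable monomial. These two lemmas replace all computations of duals, pairings and doubles. They also give the action of all of $H^*$, so we never need to know that the named functionals generate it.

All existence statements are proved, and no result of [C] or [MS] is used. We use three textbook facts.

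**(B)** Suppose $\beta\alpha=r\alpha\beta$, where $r$ has order $N$. For $i<N$, the power $(\alpha+\beta)^i$ is a combination of the $\alpha^{i-k}\beta^k$ with all coefficients nonzero. Moreover $(\alpha+\beta)^N=\alpha^N+\beta^N$. See [K, §IV.2].

**(T)** A nonzero Hopf ideal of a pointed Hopf algebra contains a nonzero skew-primitive element [M, Corollary 5.4.7].

**(D)** Let $V$ be an $H$-module. Through $\varphi\cdot v=(\mathrm{id}\otimes\varphi)\rho(v)$ for $\varphi\in H^*$, its extensions to a module over $D(H)=H^{*\mathrm{cop}}\bowtie H$ correspond to the coactions $\rho:V\to V\otimes H$ satisfying the Yetter–Drinfel'd condition (Majid; see [K, Theorem IX.5.2]). This condition says that $\rho$ is $H$-linear for the module structure
$$\ell\triangleright(v\otimes\xi)=\ell_{(2)}\cdot v\otimes \ell_{(3)}\,\xi\,S^{-1}(\ell_{(1)}).$$

## 2. The actions

We first put the algebras in a common form. For $H_n(\zeta,m,t)$ and $T(4,2,1)$ set
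$$h=y^{-m},\qquad e=xh,\qquad r=\zeta^{-mt}.$$
For $u_q(\mathfrak{sl}_2)$ set
$$h=K,\qquad e=E,\qquad f=FK,\qquad r=q^2,\qquad t=1,\qquad N=n.$$
Anything involving $f$ or a primed symbol applies only to $u_q(\mathfrak{sl}_2)$. In all cases $h\neq1$, $n\nmid t$, $r$ has order $N$, and
$$\Delta e=1\otimes e+e\otimes h,\qquad he=r\,eh,\qquad \Delta f=1\otimes f+f\otimes h,\qquad hf=r^{-1}fh .$$

Grade $A$ and $H$ by $\mathbb Z/n$, letting degree $k$ be the $\zeta^k$-eigenspace of $y$, which acts on $H$ by conjugation. Thus $u,y,e,f$ have degrees $1,0,t,-1$. Apart from $y^n=1$ and these degrees, the defining relations are
$$
\begin{array}{ll}
H_n(\zeta,m,t):& e^N=0,\\
T(4,2,1):& e^2=h^2-1,\\
u_q(\mathfrak{sl}_2):& e^n=f^n=0,\quad fe-r\,ef=(1-r)\mu(1-h^2),
\end{array}\tag{1}
$$
where $\mu=-q^3/(1-q^2)^2$. The last line is invariant under the exchange $(e,r)\leftrightarrow(f,r^{-1})$.

**Lemma 1.** *Suppose $\Delta\xi=1\otimes\xi+\xi\otimes\sigma$ with $\sigma\in\Gamma$. Then either $\xi\in\Bbbk(1-\sigma)$, or $\sigma=h$ and $\xi\in\Bbbk(1-h)+\Bbbk e+\Bbbk f$.*

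*Proof.* Use the basis $e^if^j\tau$, where $i,j<N$ and $\tau\in\Gamma$. By (B), $\Delta(e^if^j\tau)$ is a combination, with all coefficients nonzero, of the tensors
$$e^kf^l\tau\otimes e^{i-k}f^{j-l}h^{k+l}\tau\qquad(0\le k\le i,\ 0\le l\le j).$$
Each such tensor determines $(i,j,\tau)$, so nothing cancels in $\Delta\xi$. Hence, if $e^if^j\tau$ occurs in $\xi$, each of these tensors has left factor $1$ or right factor $\sigma$.

Taking $k+l=1$ excludes $i+j\ge2$. If $i+j=1$, we get $\tau=1$ and $\sigma=h$. If $i+j=0$, we get $\tau\in\{1,\sigma\}$. Since $\varepsilon(\xi)=0$, the lemma follows. ∎

**Lemma 2.** *The actions are exactly those given by*
$$e\cdot v=p\,(v-h\cdot v),\qquad f\cdot v=p'(v-h\cdot v),$$
*with $0\ne p\in\Bbbk u^t$ and $0\ne p'\in\Bbbk u^{-1}$, subject in the three cases of* (1) *to $h^N=1$, $p^2=-1$ and $pp'=\mu$ respectively.*

*Proof.* Since $e$ raises degrees by $t$ and $h\cdot u\neq u$, we have $e\cdot u=p(u-h\cdot u)$ for a unique $p\in\Bbbk u^t$. The operators $e$ and $p(1-h)$ agree on $u$, and both satisfy
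$$\partial(vw)=v\,\partial(w)+\partial(v)(h\cdot w).$$
So they are equal. The same argument applies to $f$.

Conversely, operators of this form satisfy this Leibniz rule and have the right degrees. They therefore define a module algebra exactly when they satisfy (1). As operators, $hp=rph$ and $hp'=r^{-1}p'h$, so
$$e^N=p^N\prod_{k=0}^{N-1}(1-r^kh)=p^N(1-h^N),$$
and likewise for $f$. Also
$$fe-r\,ef=pp'\big[(1-rh)-r(1-r^{-1}h)\big](1-h)=(1-r)\,pp'\,(1-h^2).$$
Since $\Gamma$ acts faithfully, this gives the stated conditions when $p,p'\neq0$.

It remains to consider inner-faithfulness. If $p=0$, the Hopf ideal $(e)$ annihilates $A$, and similarly for $p'$. If $p,p'\ne0$, then $e\cdot u$, $f\cdot u$ and $(1-\sigma)\cdot u$ (for $\sigma\ne1$) are nonzero and have distinct degrees. So no nonzero $\xi$ as in Lemma 1 kills $u$. Every skew-primitive element is a grouplike times such a $\xi$, so (T) gives inner-faithfulness. ∎

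To return to the original generators, use $x=eh^{-1}$ and $F=fh^{-1}$. This gives
$$p=\frac{\gamma u^t}{\zeta^m-1},\qquad\text{or, for }u_q(\mathfrak{sl}_2),\qquad p=\frac{\delta u}{1-q^2},\quad p'=\frac{q^2\gamma u^{-1}}{1-q^2}.\tag{2}$$
The conditions $p^2=-1$ and $pp'=\mu$ become $\gamma^2=2\zeta$ and $\gamma\delta=-q$. For $H_n(\zeta,m,t)$, the number $N=n/\gcd(mt,n)$ divides the order $n/m$ of $h$. Hence $h^N=1$ means $\gcd(mt,n)=m$. This proves every statement of the Theorem about actions.

## 3. The shape of an extension

Fix an action. In the ordinary tensor product algebra $A\otimes H$, put
$$P_\kappa=p\otimes h+\kappa\otimes e\quad(\kappa\in\Bbbk),\qquad P=P_1 .$$
Define $P'_\kappa$ and $P'$ in the same way from $p'$ and $f$.

**Lemma 3.** *Extensions correspond bijectively to the coactions $\rho:A\to A\otimes H$ that are degree-preserving algebra maps and satisfy*
$$\big(P-\rho(p)\big)\,\rho(v)=\rho(h\cdot v)\,\big(P-\rho(p)\big)\qquad(v\in A),\tag{$*$}$$
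*together with the same equation $(*')$ for $P',p'$. It suffices to check these equations on algebra generators $v$ of $A$.*

*Proof.* Apply (D). The algebra $A$ is an $H^{*\mathrm{cop}}$-module algebra exactly when $\rho(1)=1\otimes 1$ and $\rho(vw)=v_{(0)}w_{(0)}\otimes w_{(1)}v_{(1)}$. Since $A$ is commutative, this says that $\rho$ is an algebra map.

We check $H$-linearity on generators of $H$. For $y$, it says that $\rho$ preserves degrees. For $e$, we have $S^{-1}(e)=-h^{-1}e$, so Lemma 2 gives
$$\begin{aligned}
e\triangleright(v\otimes\xi)&=v\otimes e\xi+p(v-h\cdot v)\otimes h\xi-h\cdot v\otimes h\xi h^{-1}e\\
&=P\,(v\otimes\xi)-\big(h\triangleright(v\otimes\xi)\big)P .
\end{aligned}$$
Thus, for a degree-preserving algebra map $\rho$,
$$e\triangleright\rho(v)=P\rho(v)-\rho(h\cdot v)P,\qquad \rho(e\cdot v)=\rho(p)\rho(v)-\rho(h\cdot v)\rho(p).$$
These agree exactly when $(*)$ holds. The same applies to $f$. Finally, the elements $v$ satisfying $(*)$, or $(*')$, form a subalgebra. ∎

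Suppose that an algebra map $\rho$ has $\rho(p)=P_\kappa$. Then the coaction axioms hold on $p$, by the formula for $\Delta e$. For $H_n(\zeta,m,t)$ and $u_q(\mathfrak{sl}_2)$ we have $h^N=1$ and $e^N=0$, so (B) gives
$$P_\kappa^N=p^N\otimes1.\tag{3}$$
Since $h\cdot p=rp$, equation $(*)$ at $v=p$ reads
$$(1-\kappa)\big[(1-r^2)\,p\otimes eh+\kappa(1-r)\otimes e^2\big]=0.\tag{4}$$
If $N>2$, this says that $\kappa=1$. If $N=2$ and $e^2=0$, it holds for every $\kappa$. This is the source of the exceptional cases $2m=n$ and $T_2(-1)$. The same remarks apply to $p'$.

Now let $\rho$ be an extension. Call a nonzero vector $v$ of a comodule an *eigenvector* if its coaction is $v\otimes\sigma_v$ with $\sigma_v\in\Gamma$. Since $H$ is pointed, every nonzero comodule contains one. Since $\rho$ preserves degrees and $\Gamma$ has degree $0$, we may pass to a homogeneous component. Therefore:

**(E)** *Every nonzero graded subcomodule or graded quotient comodule of $A$ has an eigenvector that is a power of $u$, or the image of one.*

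Let $L$ be the set of powers of $u$ that are eigenvectors of $A$. It is a subgroup of $\langle u\rangle$.

**Lemma 4.** *For some $\kappa\in\Bbbk$ we have $\rho(p)=P_\kappa$ or $\rho(p')=P'_\kappa$. If $u\in L$, then moreover $\sigma_u^t=h$.*

*Proof.* Suppose first that $u\in L$. Then $P-\rho(p)=p\otimes(h-\sigma_u^t)+1\otimes e$. Write $h\cdot u=\omega u$, where $\omega\ne1$. In $(*)$ at $v=u$, the terms with left factor $pu$ give
$$(1-\omega)(h-\sigma_u^t)\sigma_u=0.$$
Hence $\sigma_u^t=h$ and $\rho(p)=P_0$.

Now suppose that $u\notin L$. Applying (E) to $A/\Bbbk L$ gives a power $w\notin L$ of $u$ with
$$\rho(w)=w\otimes\sigma+\sum_{z\in L}z\otimes\xi_z,\qquad\sigma\in\Gamma .$$
Some $\xi_z$ is nonzero. Replacing $w$ by $w/z$, we may assume that $\xi_1\neq0$.

Coassociativity gives $\Delta\xi_z=\sigma_z\otimes\xi_z+\xi_z\otimes\sigma$. Also $\xi_z$ is homogeneous of degree $\deg(w/z)\ne0$. So by Lemma 1, whenever $\xi_z\ne0$ we have $\sigma=\sigma_zh$ and one of the following:

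- $\xi_z\in\Bbbk\,\sigma_ze$ and $w/z=u^t$;
- $\xi_z\in\Bbbk\,\sigma_zf$ and $w/z=u^{-1}$.

If two of the $\xi_z$ were nonzero, we would have $H=u_q(\mathfrak{sl}_2)$ and $u^2\in L$. As $n$ is then odd, this would give $u\in L$. Hence $\rho(w)=w\otimes h+1\otimes\xi_1$, and rescaling $w$ to $p$ or $p'$ proves the lemma. ∎

## 4. The extensions

### Part 3: $T(4,2,1)$

Here $H$ lies in even degrees, so $\Bbbk u+\Bbbk u^3$ is a subcomodule for any extension. By (E), $L$ contains $u$ or $u^3$, and hence contains $u$. Lemma 4 gives $\sigma_u^2=y^{-1}$. This is impossible, since $y$ generates a cyclic group of order $4$. ∎

### Part 4: $u_q(\mathfrak{sl}_2)$

By Lemma 4 and (4), an extension has $\rho(p)=P$ or $\rho(p')=P'$. Each of $p,p'$ generates $A$, so there are at most two extensions.

Conversely, by (3) the formula $\rho(p)=P$ defines an algebra map. It preserves degrees and is a coaction, since both properties hold on the generator $p$. Equation $(*)$ reads $0=0$. Since $\rho(p')=\mu P^{-1}$, equation $(*')$ at $v=p$ reads $P'P-rPP'=(1-r)\mu$. This holds because
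$$P'P-rPP'=(1-r)\mu\otimes h^2+p'\otimes(he-r\,eh)+p\otimes(fh-r\,hf)+1\otimes(fe-r\,ef),$$
where the middle terms vanish and the last is given by (1). So $\rho$ is an extension. The exchange $(e,p,r)\leftrightarrow(f,p',r^{-1})$ shows that $\rho(p')=P'$ also defines one.

By (2) and $\gamma\delta=-q$, the two extensions are
$$\rho(u)=u\otimes K+\gamma(q-q^{-1})\otimes E
\qquad\text{and}\qquad
\rho(u^{-1})=u^{-1}\otimes K-\frac{q-q^{-1}}{q\gamma}\otimes FK .$$
Apply the algebra map $\mathrm{id}\otimes\pi:A\otimes H\to M_2(A)$. The first formula gives the first matrix of the Theorem. The second gives
$$\begin{pmatrix}qu^{-1}&0\\-\gamma^{-1}(q-q^{-1})&q^{-1}u^{-1}\end{pmatrix},$$
whose inverse is the second matrix of the Theorem. In particular the two extensions are distinct. ∎

### Part 1: $H_n(\zeta,m,t)$

Since an action exists, $n=mN$ and $\gcd(t,N)=1$. Choose integers $i,j$ with $iN+jt=1$ and $j>0$. The elements $u^N$ and $p$ generate $A$. We claim that the extensions are exactly the algebra maps given by
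$$\rho(u^N)=u^N\otimes y^{dN},\qquad\rho(p)=P_\kappa,\tag{5}$$
where $y^{dt}=h$, and $\kappa=1$ unless $N=2$.

*Every extension has this form.* Lemma 4 and (4) give the assertion about $\rho(p)$. By (3), $\rho(u^{tN})=u^{tN}\otimes1$.

All degrees in $H$ are multiples of $t$, so $u\,\Bbbk[u^t]$ is a subcomodule. By (E), some $z=u^{1+kt}$ lies in $L$. Hence $u^N=z^Nu^{-ktN}$ lies in $L$, and $\tau=\sigma_{u^N}$ satisfies $\tau^t=1$. Define $d$ by $y^d=\tau^ih^j$. Since $\tau^t=h^N=1$, we get $y^{dN}=\tau$ and $y^{dt}=h$.

*Every such pair $(d,\kappa)$ occurs.* Put $\theta=\kappa(\zeta^m-1)/\gamma$. By (2), the values that (5) prescribes on $u^N$ and $u^t$ are
$$Z=u^N\otimes y^{dN},\qquad W=u^t\otimes h+\theta\otimes e .$$
Since $y^{dNt}=h^N=1$, we have $\zeta^{dNt}=1$, so $Z$ is central in $A\otimes H$. By (3), $W^N=u^{tN}\otimes1=Z^t$. Therefore $U=Z^iW^j$ satisfies
$$U^N=Z,\qquad U^t=W,\qquad U^n=Z^m=1 .$$
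So $\rho(u)=U$ defines a degree-preserving algebra map satisfying (5).

The coaction axioms hold on the generators $u^N$ and $p$, and hence on $A$. Equation $(*)$ holds at $p$ by (4). It holds at $u^N$ because $Z$ is central and $h\cdot u^N=u^N$. This proves the claim.

*The values of $Y$ and $X$.* Both functionals vanish on the ideal $(x^2)$. Modulo this ideal,
$$W^j\equiv u^{tj}\otimes h^j+\theta\,(j)_r\,u^{t(j-1)}\otimes xh^j,$$
and hence
$$U\equiv u\otimes y^d+\theta\,(j)_r\,u^{1-t}\otimes xy^d .$$
Thus $Y\cdot u=\zeta^du$ and $X\cdot u=\delta u^{1-t}$, with $\delta=\theta\,(j)_r$. Since $r^j=\zeta^{-m}$,
$$\gamma\delta=\kappa\,\frac{(\zeta^m-1)(\zeta^{-m}-1)}{\zeta^{-mt}-1}=\kappa\,\frac{\zeta^{-m}-1}{(n-t)_{\zeta^m}} .$$
The coefficient of $\kappa$ is nonzero, so $(d,\kappa)$ and $(d,\delta)$ determine each other.

Finally, $N=2$ means $2m=n$, and $y^{dt}=h$ means $dt\equiv-m\pmod n$. Since $t\mid mN$ and $\gcd(t,N)=1$, we have $t\mid m$. So this congruence has exactly $|t|$ solutions. ∎

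### Part 2: $T_n(q)$

Take $\zeta=q$, $m=1$ and $t=-1$ in part 1. Then $d=1$, so $G\cdot u=q^{-1}u$. Also $X\cdot u=\lambda u^2$ with $\lambda=\delta$. Since $(n+1)_q=1$, the condition for $n>2$ is $\gamma\lambda=q^{-1}-1$. For $n=2$ there is no condition. ∎

This completes the proof of the Theorem.
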